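\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hs}{\hat\sigma}
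\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}

\title[Turing bifurcation with conservation laws]{Convective Turing bifurcation with conservation laws:\\ a proof without matching of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wheeler and Zumbrun showed that the periodic waves born in a Turing bifurcation with conservation laws, and their critical Bloch spectra, are predicted by a complex Ginzburg--Landau equation coupled to a singular convection-diffusion equation for the mean modes. Their proof expands the evolution problem, the profile equation, and the eigenvalue problem separately, and compares the coefficients. We give a short proof, for general quasilinear systems and any number of conservation laws, in which no coefficients are compared. A single recursion shows that every formal two-scale solution obeys the amplitude equations. The Taylor series of an exact periodic wave is such a solution, and so is that of the wave plus an infinitesimal critical Bloch mode. This identifies both the waves and their spectra, to all orders.
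\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we give a short proof of the main result of Wheeler and Zumbrun \cite{WZ3}: the derivation of amplitude equations for Turing bifurcation with conservation laws, together with the fact that these equations predict the bifurcating periodic waves and their critical spectra.

\subsection{Bifurcation with conservation laws}
Consider a system
\begin{equation}\label{pde}
u_t=\cF(u,\mu):=F(u,\p_xu,\dots,\p_x^mu;\mu),\qquad u\in\RR^n,
\end{equation}
whose rest state $u=0$ loses stability at $\mu=0$ to a mode $e^{i\xi}r$, where $\xi=k_*x+\omega_*t$ and $k_*>0$. Classically, slow modulations of this mode obey a Ginzburg--Landau equation, from which one reads off the Eckhaus stability criterion \cite{E}. If \eqref{pde} has $N\ge1$ conservation laws, then $N$ further modes, of wave number zero, are neutral and must be retained. Let $-v$ be the group velocity of the critical mode, and set
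\[
u\approx \e\big(A(X,T)e^{i\xi}r+c.c.\big)+\e^2B(X,T),\qquad X=\e(x+vt),\quad T=\e^2t,\quad \mu=\e^2\hmu .
\]
One then arrives at the following system for $A\in\CC$ and $B\in\RR^N$:
\begin{equation}\label{amp}
\begin{aligned}
A_T&=aA_{XX}+b\hmu A+c|A|^2A+(dB)A,\\
B_T&=\e^{-1}\big(fB+h|A|^2\big)_X+eB_{XX}+\p_X\Re\big(gA\bar A_X\big).
\end{aligned}
\end{equation}
Here $a,b,c\in\CC$, $d\in\CC^{1\times N}$, $e,f\in\RR^{N\times N}$, $h\in\RR^N$, and $g\in\CC^N$.

\subsubsection{The models of Matthews--Cox and H\"acker--Schneider--Zimmermann}
In the reflection-symmetric, or $O(2)$, case, the singular term is absent, and \eqref{amp} is a vector version of the system of Matthews and Cox \cite{MC}. Singular convection of the mean modes was found by H\"acker, Schneider, and Zimmermann \cite{HSZ}, in problems for which $d=0$. The fully coupled system is due to \cite{WZ3}.

\subsubsection{Rigorous justification}
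The standard way to justify the predictions of an amplitude equation goes back to Mielke and Schneider \cite{M,Sc}. One carries out a Lyapunov--Schmidt reduction for the waves and another for their Bloch eigenvalues, expands both, and checks the coefficients against those of the multiscale expansion. This was done for the Brusselator in \cite{SZJV}, for the model of Matthews and Cox in \cite{S}, for general systems without conservation laws in \cite{WZ1,WZ2}, and for \eqref{amp} in \cite{WZ3}. The last case is particularly laborious. The eigenvalue problem must be expanded to third order in the mean modes, and the reduced matrix depends nonlinearly on the eigenvalue.

\subsection{Main results}
We prove the three parts of the result of \cite{WZ3}, treating the $O(2)$ and convective cases together. First, the multiscale expansion of \eqref{pde} yields \eqref{amp}; see Theorem \ref{t:formal} and Corollary \ref{c:form}, which correspond to \cite[Section 3, in particular Theorems 3.7 and 3.12]{WZ3}. Second, each plane wave of \eqref{amp} gives rise to a unique periodic traveling wave of \eqref{pde}; see Theorem \ref{t:exist}, which corresponds to \cite[Theorem 6.5]{WZ3}. Third, the critical Bloch spectrum of this wave is that of an $(N+2)\times(N+2)$ matrix which agrees, up to higher-order terms, with the linearization of \eqref{amp}; see Theorem \ref{t:matrix}, which corresponds to \cite[Theorems 6.10 and 7.9--7.11]{WZ3}. In Section \ref{s:stab} we deduce the eigenvalue estimates and stability criteria of \cite[Section 8]{WZ3}, including the $N+1$ Eckhaus-type conditions of the singular case.

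The point of the proof is that the identifications in the second and third parts are \emph{special cases of the first}. Theorem \ref{t:formal} says that a formal power series solves \eqref{pde} if and only if its critical amplitudes solve the amplitude equations, continued to all orders, and its other modes are slaved to these. The implicit function theorem provides exact waves $\bar u$, and a Riesz projection provides exact solutions $\dot u$ of the equation linearized about $\bar u$. Neither construction needs the value of any nonlinear coefficient. Both solutions are smooth in $\e$ when written in the time variable $\tau=\e t$. We may therefore apply Theorem \ref{t:formal} to the Taylor series of $\bar u+\delta\dot u$, where $\delta^2=0$. The terms free of $\delta$ identify the wave, and the terms linear in $\delta$ identify the matrix.

Thus one expansion replaces three. Since our matrix does not depend on the eigenvalue, no preparation theorem is needed either. The formulas for $c,d,e,f,g,h$ are recorded in Appendix \ref{s:coef}, but are not used in any proof.

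\subsection{Discussion and open problems}
The ingredients of the argument are known. The recursion of Section \ref{s:formal} is the usual construction of a formal slow manifold, as in Coullet and Spiegel \cite{CS} and Roberts \cite{R}. An exact reduction to an equation of Ginzburg--Landau type, with terms dictated by symmetry, was given by Melbourne \cite{Me}. Solving for $\mu$ in terms of the amplitude is the standard device of Hopf bifurcation \cite{CR}. Agreement between formal modulation equations and Bloch spectra is familiar from Whitham theory \cite{Se,NR,JNRZ}. The treatment of the Jordan block by a spectral projection and a balancing transformation comes from \cite{JZ,JNRZ}, and is used in \cite{WZ3}.

Closest to our argument are two earlier observations. In \cite{SZJV,S} it is noted, for particular models, that the formal and rigorous computations agree step by step. In \cite[Proposition 6.9]{WZ3}, the \emph{coperiodic} reduced problem is obtained by differentiating the existence problem. The time scale $\tau$, and the absorption of correctors into $A$ and $B$, also appear in \cite[Section 4]{WZ3}. Our contribution is to obtain the entire identification, including the dependence on the Bloch number, by applying the formal expansion to exact solutions.

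As in the theorems of \cite{WZ3}, our systems are local; we do not treat the nonlocal extension outlined there. We also leave aside the separate discussion of well-posedness and of the Darcy model. We make explicit three conditions that are used there tacitly: the nondegeneracy condition \eqref{nondeg}, a noncharacteristic condition when $m=1$, and a condition excluding large unstable eigenvalues. The last is needed only for the final sentence of Proposition \ref{p:small}, and some such condition is necessary (Remark \ref{r:high}).

In the singular case, we obtain necessary conditions for stability, as does \cite{WZ3}. Their generic sufficiency, when they hold strictly, was proved afterward in \cite{WZ4} and is not reproved here. Finally, our method uses smooth dependence on $\e$, and so does not address approximation of general solutions by \eqref{amp} over times of order $\e^{-2}$.

\section{Preliminaries}
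Let $L(\mu)=\sum_{j=0}^mL_j(\mu)\p_x^j$ be the linearization of $\cF$ at $u=0$, with symbol $S(k,\mu)=\sum_j(ik)^jL_j(\mu)$. We assume the following throughout.

\begin{hypothesis}\label{h:lin}
There exist $k_*>0$ and $\omega_*,v\in\RR$ with these properties.
\begin{enumerate}
\item Zero is a semisimple eigenvalue of $S(0,0)$, with multiplicity $N\ge1$ and eigenprojection $\Pi_0$, and $\pm i\omega_*$ is a simple eigenvalue of $S(\pm k_*,0)$. All other eigenvalues of $S(k,0)$, $k\in\RR$, have negative real part.
\item Let $\tl(k,\mu)$ be the eigenvalue with $\tl(k_*,0)=i\omega_*$. At $(k_*,0)$ we have $\tl_k=iv$, and $a:=-\frac12\tl_{kk}$ and $b:=\tl_\mu$ have positive real part.
\item If $m\ge2$, then $L_m(0)$ is invertible. If $m=1$, then $k_*L_1(0)-\omega_*$ is invertible.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{h:non}
The function $F$ is smooth and is affine in $\p_x^mu$, and $\cF(0,\mu)=0$. For every $\mu$ and every smooth periodic $u$, the mean of $\Pi_0\cF(u,\mu)$ is zero.
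\end{hypothesis}

For $m\ge2$, these follow from Hypotheses 1 and 2 of \cite{WZ3}. For $m=1$, condition (3) is not listed there, but it is necessary for the conclusion of Lemma \ref{l:inv}, which is the starting point of both reductions in that paper.

We identify $\ran\Pi_0$ with $\RR^N$. Let $r,\ell$ be right and left eigenvectors of $S(k_*,0)$ for $i\omega_*$, with $\ell r=1$. (To obtain the normalization of \cite{WZ3}, replace $r,\ell$ by $r/2,2\ell$.) Write $\mean{\cdot}$ for the mean over a period and $H^j$ for the Sobolev spaces of $2\pi$-periodic functions. Quasilinearity makes $\cF$ a smooth map from $H^{m+j}$ to $H^j$ for each integer $j\ge0$. Set
\[
\cL_*:=\sum_jL_j(0)(k_*\p_\xi)^j-\omega_*\p_\xi,\qquad
PU:=\Pi_0\mean U+e^{i\xi}r\ell\mean{e^{-i\xi}U}+e^{-i\xi}\bar r\bar\ell\mean{e^{i\xi}U},\qquad Q:=I-P.
\]

\begin{lemma}\label{l:inv}
We have $\cL_*P=P\cL_*=0$, and $\cL_*:QH^{m+j}\to QH^j$ is an isomorphism for each $j\ge0$.
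\end{lemma}

\begin{proof}
On the mode $e^{i\eta\xi}$, the operator $\cL_*$ acts as $S(\eta k_*,0)-i\eta\omega_*$. For $\eta=0,1,-1$, this matrix has zero as a semisimple eigenvalue, with eigenprojection $\Pi_0$, $r\ell$, $\bar r\bar\ell$, respectively. For other $\eta$ it is invertible, and its inverse is $O(|\eta|^{-m})$ by Hypothesis \ref{h:lin}(3).
\end{proof}

We denote by $N_\eta$ the matrix by which $\cL_*^{-1}Q$ acts on the mode $e^{i\eta\xi}$. Differentiation of the eigenvalue equation gives the standard identities, at $(k_*,0)$,
\begin{equation}\label{pert}
\tl_k=\ell S_kr,\qquad \tl_\mu=\ell S_\mu r,\qquad \tl_{kk}=\ell(S_{kk}-2S_kN_1S_k)r .
\end{equation}
We also recall the classical fact that a null Lagrangian is a divergence; see \cite{O}.

\begin{lemma}\label{l:flux}
There is a smooth $\RR^N$-valued function $\cJ$ of $(u,\dots,\p_x^{m-1}u;\mu)$, vanishing when $u\equiv0$, such that $\Pi_0\cF=\p_x\cJ$.
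\end{lemma}

\begin{proof}
Let $p_j(u)$ be the derivative of $\Pi_0F$ with respect to $\p_x^ju$. Differentiating the identity $\mean{\Pi_0\cF(u,\mu)}=0$ in $u$ gives $\sum_j(-\p_x)^jp_j(u)=0$ for periodic $u$. This holds for all smooth $u$, since every finite jet is the jet of a periodic function. Put
\[
\cJ:=\int_0^1\sum_{0\le l<j\le m}\big[(-\p_x)^lp_j(tu)\big]\,\p_x^{j-1-l}u\,dt .
\]
The derivative of the sum over $l$ telescopes, so $\p_x\cJ=\int_0^1\sum_jp_j(tu)\p_x^ju\,dt=\Pi_0\cF$. Since $\p_x\cJ$ has order at most $m$, the order of $\cJ$ is at most $m-1$.
\end{proof}

\section{Multiscale expansion: the amplitude equations}\label{s:formal}
We look for solutions $u=U(\xi,X,\tau)$, $2\pi$-periodic in $\xi$, where
\[
\xi=k_*x+\omega_*t,\qquad X=\e(x+vt),\qquad \tau=\e t,\qquad \mu=\e^2\hmu .
\]
With $\p_x$ read as $k_*\p_\xi+\e\p_X$ inside $\cF$ and $\cJ$, equation \eqref{pde} becomes
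\begin{equation}\label{two}
\e U_\tau=\cL_*U+\cR(U),\qquad \cR(U):=\cF(U,\e^2\hmu)-\omega_*U_\xi-\e vU_X-\cL_*U .
\end{equation}
Our Ansatz is
\begin{equation}\label{ansatz}
U=\e\big(Ae^{i\xi}r+c.c.\big)+\e^2B+W,\qquad PW=0,\quad W=O(\e).
\end{equation}
In this section, $A(X,\tau)\in\CC$, $B(X,\tau)\in\RR^N$, $W(\xi,X,\tau)\in\RR^n$, and the constant $\hmu$ are formal power series in $\e$ with smooth coefficients, and $\cF,\cJ$ stand for their Taylor series. Every term of $\cR$ contains $U$, and every linear term carries a factor $\e$. Hence, for $U,V=O(\e)$,
\begin{equation}\label{gain}
U-V=O(\e^q)\quad\Longrightarrow\quad \cR(U)-\cR(V)=O(\e^{q+1}).
\end{equation}

\subsection{The general case}
By a \emph{monomial} we mean a power of $\hmu$ times a nonempty product of $X$-derivatives, of order $\ge0$, of $A$, $\bar A$, and the components of $B$. Its \emph{weight} is found by counting $1$ for each $A$, $\bar A$, or $\p_X$, and $2$ for each $B$ or $\hmu$. Its \emph{charge} is the number of factors $A$ minus the number of factors $\bar A$.

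\begin{theorem}\label{t:formal}
For $j\ge2$ there are linear combinations $W_j$, $G_j$, $J_j$ of monomials of weight $j$, with values in $\RR^n$, $\CC$, $\RR^N$, having the following properties. The coefficients of $G_j$ and $J_j$ are constant, and their monomials have charge $1$ and $0$, respectively. In $W_j$, the coefficient of a monomial of charge $\eta$ is a constant vector times $e^{i\eta\xi}$. For each $q\ge1$, the series \eqref{ansatz} satisfies \eqref{two} modulo $\e^q$ if and only if, modulo $\e^q$,
\begin{equation}\label{slaved}
W=\sum_j\e^jW_j,\qquad \e^2A_\tau=\sum_j\e^jG_j,\qquad \e^3B_\tau=\sum_j\e^{j+1}\p_XJ_j .
\end{equation}
The same equivalence holds when the real scalars are extended to $\RR[\delta]/(\delta^2)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:inv}, equation \eqref{two} is equivalent, modulo any power of $\e$, to
\begin{equation}\label{split}
W=\cL_*^{-1}\big(\e W_\tau-Q\cR(U)\big),\qquad
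\e^2A_\tau=\ell\mean{e^{-i\xi}\cR(U)},\qquad
\e^3B_\tau=\Pi_0\mean{\cR(U)} .
\end{equation}
By Lemma \ref{l:flux}, $\Pi_0\mean{\cR(U)}=\e\p_X\mean{\cJ(U)-v\Pi_0U}$.

Let $U^\sharp$ denote \eqref{ansatz} with $W$ replaced by $W^\sharp:=\sum_j\e^jW_j$, where the $W_j\in\ran Q$ are to be determined. In $U^\sharp$, a monomial of weight $j$ and charge $\eta$ comes with the factor $\e^je^{i\eta\xi}$. This property is preserved by products, by $\e\p_X$, by multiplication by $\e^2\hmu$, and by Fourier multipliers in $\xi$. We may thus define $R_j$ and $J_j$, of weight $j$, by
\[
\cR(U^\sharp)=\sum_{j\ge2}\e^jR_j,\qquad \mean{\cJ(U^\sharp)-v\Pi_0U^\sharp}=\sum_{j\ge2}\e^jJ_j .
\]
Here $J_j$ involves only the $W_l$ with $l\le j$. By \eqref{gain}, $R_j$ involves only those with $l<j$, and $R_2$ does not contain $B$. Write $DW_l[A',B']$ for the derivative of $W_l$ with respect to $(A,B)$ in the direction $(A',B')$, and define recursively
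\begin{equation}\label{rec}
G_j:=\ell\mean{e^{-i\xi}R_j},\qquad
W_j:=\cL_*^{-1}\Big(\sum_{l=2}^{j-1}DW_l\big[G_{j+1-l},\p_XJ_{j+1-l}\big]-QR_j\Big).
\end{equation}
These have the stated weights and charges, and $W_2$ does not contain $B$.

We prove the equivalence by induction on $q$. Modulo $\e$, both \eqref{slaved} and \eqref{split} hold trivially. Suppose that they are equivalent modulo $\e^q$, and that one of them holds modulo $\e^{q+1}$. Then \eqref{slaved} holds modulo $\e^q$. Consequently, modulo $\e^{q+1}$, we have $\cR(U)=\cR(U^\sharp)$ by \eqref{gain}, and
\[
\e W_\tau=\e W^\sharp_\tau=\sum_{l\ge2}DW_l\big[\e^{l-1}\cdot\e^2A_\tau,\ \e^{l-2}\cdot\e^3B_\tau\big]
=\sum_{l,j\ge2}\e^{l+j-1}DW_l[G_j,\p_XJ_j].
\]
In the last step, the $O(\e^q)$ errors in $\e^2A_\tau$ and $\e^3B_\tau$ gain at least one factor $\e$, because $W_2$ does not contain $B$. By \eqref{rec}, the right-hand sides of \eqref{slaved} and \eqref{split} therefore agree modulo $\e^{q+1}$, which completes the induction. The argument is algebraic, and is unchanged over $\RR[\delta]/(\delta^2)$.
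\end{proof}

\subsection{The leading terms and the $O(2)$-invariant case}

\begin{corollary}\label{c:form}
We have $G_2=0$ and, for certain constants $c,d,e,f,g,h$,
\[
G_3=aA_{XX}+b\hmu A+c|A|^2A+(dB)A,\qquad J_2=fB+h|A|^2,\qquad J_3=eB_X+\Re(gA\bar A_X).
\]
If $\cF$ commutes with $x\mapsto-x$, then $\omega_*=v=0$, $f=0$, $h=0$, and all the constants are real, so that $\p_XJ_3=eB_{XX}+\frac12g(|A|^2)_{XX}$.
\end{corollary}

\begin{proof}
The monomials of charge $1$ are $A_X$ in weight $2$, and $A_{XX}$, $\hmu A$, $|A|^2A$, $AB$ in weight $3$. Those of charge $0$ are $B$, $|A|^2$ in weight $2$, and $B_X$, $A\bar A_X$, $\bar AA_X$ in weight $3$. It remains to find the linear terms of $G_2$ and $G_3$. On the mode $e^{i\xi}$, the operator $L(\mu)$ acts as $S(k_*-i\e\p_X,\e^2\hmu)$. Hence $G_2=\ell(-iS_k-v)rA_X$, and the coefficient of $A_Xe^{i\xi}$ in $W_2$ is $w_1:=iN_1S_kr$. The coefficients of $A_{XX}$ and $\hmu A$ in $G_3$ are then $-\frac12\ell S_{kk}r-i\ell S_kw_1$ and $\ell S_\mu r$. Now apply \eqref{pert}.

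With reflection symmetry, $S$ is real. Uniqueness and simplicity of the neutral eigenvalue at $k_*$ give $\omega_*=0$ and $\tl$ real. Thus $v=0$, and we take $r,\ell$ real. The map $(\xi,X)\mapsto(-\xi,-X)$ commutes with $\cL_*$, $\cR$, and $P$, and hence with the recursion for $W_j$, $G_j$, $\p_XJ_j$. It acts on amplitudes by $(A,B)(X)\mapsto(\bar A,B)(-X)$. This substitution replaces $a,b,c,d,g$ by their conjugates and $f,h$ by their negatives, and the claim follows.
\end{proof}

In terms of $T=\e\tau$, the last two equations of \eqref{slaved} read
\begin{equation}\label{full}
A_T=G_3+\e G_4+\cdots,\qquad B_T=\e^{-1}\p_X\big(J_2+\e J_3+\cdots\big).
\end{equation}
Taking $q=5$, we see that any Ansatz solving \eqref{pde} through order $\e^4$ satisfies \eqref{amp} up to $O(\e)$. An Ansatz depending on $T$ is covered by setting $T=T_0+\e\tau$ and expanding. Following \cite{WZ3}, we call \eqref{pde} \emph{compatible} if $f=0$ and $h=0$, that is, if the singular term is absent.

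\section{Multiscale expansion: plane waves and linear stability}\label{s:model}
Put $\chi=0$ in the compatible case and $\chi=1$ otherwise. A \emph{model of order $p\ge1$} is a finite truncation of \eqref{full} that retains at least $G_3,\dots,G_{p+2}$ and $J_2,\dots,J_{p+2-\chi}$. Thus \eqref{amp} is a model of order $1$. Adding $\e G_4$ gives the ``tilde model'' of \cite[Section 4]{WZ3}, which has order $2$ when $\chi=1$.

On a plane wave
\begin{equation}\label{plane}
A=\alpha e^{i(\kappa X+\Omega T)},\qquad B=\beta,\qquad \alpha>0,
\end{equation}
monomials of charge $0$ are constant, and those of charge $1$ are constant multiples of $A$. Any model therefore reduces to a polynomial dispersion relation
\begin{equation}\label{disp}
i\Omega=-a\kappa^2+b\hmu+c\alpha^2+d\beta+O(\e).
\end{equation}
From now on, we let $(\hmu,\kappa,\beta)$ range over a compact subset of $\RR^{2+N}$, and assume
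\begin{equation}\label{nondeg}
\Re c\ne0,\qquad \alpha_0^2:=\frac{\Re(a\kappa^2-b\hmu-d\beta)}{\Re c}>0 .
\end{equation}
By the implicit function theorem, the real part of \eqref{disp} determines $\alpha=\alpha_0+O(\e)$ smoothly. The imaginary part then gives $\Omega$.

Next, substitute $A=(\alpha+\zeta_1+i\zeta_2)e^{i(\kappa X+\Omega T)}$ and $B=\beta+\zeta_3$, where $\zeta\in\RR\times\RR\times\RR^N$. The exponential cancels, so the linearized model is a real constant-coefficient system $\zeta_T=M(\e,\p_X)\zeta$. We call $M(\e,s)$ the \emph{symbol} of the model. For \eqref{amp}, it is
\begin{equation}\label{symbol}
\begin{aligned}
M={}&\begin{pmatrix}2\alpha^2\Re c&0&\alpha\Re d\\ 2\alpha^2\Im c&0&\alpha\Im d\\ 0&0&0\end{pmatrix}
+s\begin{pmatrix}-2\kappa\Im a&-2\kappa\Re a&0\\ 2\kappa\Re a&-2\kappa\Im a&0\\ 2\alpha(\e^{-1}h+\kappa\Im g)&0&\e^{-1}f\end{pmatrix}\\
&+s^2\begin{pmatrix}\Re a&-\Im a&0\\ \Im a&\Re a&0\\ \alpha\Re g&\alpha\Im g&e\end{pmatrix},
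\end{aligned}
\end{equation}
with $\alpha=\alpha_0$. The symbol of every model has the following divisibility property.
\begin{itemize}
\item[(D)] The second column and the last $N$ rows are divisible by $s$, and their common entries are divisible by $s^2$.
\end{itemize}
Indeed, the $B$-equation is in divergence form. Moreover, a constant $\zeta_2$ is an infinitesimal rotation of the phase of $A$, which takes solutions to solutions and leaves each $J_j$ unchanged.

\section{Lyapunov--Schmidt reduction: existence}\label{s:exist}
Let $\phi(\theta):=e^{i\theta}r+c.c.$

\begin{theorem}\label{t:exist}
Assume \eqref{nondeg}. For $|\e|$ small and $\mu=\e^2\hmu$, equation \eqref{pde} has a solution $\bar u(kx+\omega t)$, with $\bar u\in H^m$, of the form
\[
\bar u=\e\alpha\phi+\e^2\beta+w,\qquad k=k_*+\e\kappa,\qquad \omega=\omega_*+\e v\kappa+\e^2\Omega,
\]
where $Pw=0$, $w=O(\e^2)$, and $(\alpha,\Omega,w)$ is smooth in $(\e,\hmu,\kappa,\beta)$. The pair $(\alpha,\Omega)$ differs by $O(\e^p)$ from the one given by any model of order $p$; in particular, $\alpha=\alpha_0+O(\e)$. For $\e\ne0$, this is, up to translation, the only nonconstant traveling wave with these values of $k$, $\mu$, and $\Pi_0\mean{u}$ for which $(u,\omega)$ lies in a fixed small neighborhood of $(0,\omega_*)$.
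\end{theorem}

\begin{proof}
\emph{Step 1: All small waves.} The profile equation, in the variable $\theta=kx+\omega t$, is
\[
\cE:=F(u,k\p_\theta u,\dots,(k\p_\theta)^mu;\mu)-\omega\p_\theta u=0 .
\]
After a translation, we may write $u=z\phi+y+w$, with $z\in\RR$, $y\in\RR^N$, and $Pw=0$. At the base point $(u,k,\omega,\mu)=(0,k_*,\omega_*,0)$, we have $D_u\cE=\cL_*$. By Lemma \ref{l:inv} and the implicit function theorem, $Q\cE=0$ has a unique small solution $w=w(z,y,k,\omega,\mu)$. This argument applies in each $H^{m+j}$, and the solutions agree near the base point. The Taylor coefficients of $w$ at that point are therefore $C^\infty$ in $\theta$.

Since $\Pi_0\mean\cE=0$ identically, there remains the single complex equation $\Phi:=\ell\mean{e^{-i\theta}\cE}=0$. Uniqueness and translation invariance show that $w$ is constant when $z=0$ and, using the shift by $\pi$, that $\Phi$ is odd in $z$. So the nonconstant waves are the zeros with $z\ne0$ of $\Phi/z$, which is smooth and even in $z$. We have $P\cL_*=0$, and $\p_zw=0$ at the base point. Hence, at $(z,y)=0$ and up to terms quadratic in $(k-k_*,\omega-\omega_*,\mu)$,
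\[
\Phi/z=\ell\big(S(k,\mu)-i\omega\big)r=iv(k-k_*)-i(\omega-\omega_*)+b\mu .
\]
As $\Re b\ne0$, the equation $\Phi/z=0$ determines $(\omega,\mu)$ as a smooth function of $(z,y,k)$. This function is even in $z$, and its $k$-derivative at the base point is $(v,0)$.

\emph{Step 2: Identification.} Put $(z,y,k)=(\e\alpha,\e^2\beta,k_*+\e\kappa)$, with $\alpha>0$ free. By Step 1, $\omega=\omega_*+\e v\kappa+\e^2\Omega$ and $\mu=\e^2\tilde\mu$, where $\Omega$ and $\tilde\mu$ are smooth in $(\e,\alpha,\kappa,\beta)$. Then
\begin{equation}\label{theta}
\theta=\xi+\kappa X+\e\Omega\tau ,
\end{equation}
and $U=u(\theta)$ is an exact solution of \eqref{two} with $\tilde\mu$ in place of $\hmu$. Its Taylor series in $\e$ has the form \eqref{ansatz}, with $(A,B)$ given by \eqref{plane} and $T=\e\tau$. By Theorem \ref{t:formal}, $w=O(\e^2)$, and $(\alpha,\Omega,\tilde\mu)$ satisfies the dispersion relation of any model of order $p$ up to $O(\e^p)$. In particular,
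\begin{equation}\label{mu}
\tilde\mu\,\Re b=\Re(a\kappa^2-c\alpha^2-d\beta)+O(\e).
\end{equation}
By \eqref{nondeg}, we can solve $\tilde\mu=\hmu$ smoothly for $\alpha=\alpha_0+O(\e)$. Since the root $\alpha_0$ is simple, the resulting $(\alpha,\Omega)$ is within $O(\e^p)$ of that of the model.

Finally, \eqref{mu} gives $\p_z^2\mu=-2\Re c/\Re b\ne0$ at the base point. Since $\mu$ is even in $z$, it is strictly monotone in small $z>0$ for each $(y,k)$ near $(0,k_*)$. This proves uniqueness.
\end{proof}

\section{Spectral reduction: general stability}\label{s:matrix}
Let $\sum_jF_j(\theta)\p_x^j$ be the linearization of $\cF$ about $\bar u$. The linearized equation has the solution $e^{\nu(x+vt)}\psi(\theta,t)$, with $\psi$ periodic in $\theta$, precisely when $\psi_t=\cL(\e,\nu)\psi$, where
\[
\cL(\e,\nu):=\sum_jF_j(\theta)(k\p_\theta+\nu)^j-\omega\p_\theta-v\nu\ :\ H^m\to H^0 .
\]
The operators $\cL(\e,i\sigma)$, $|\sigma|\le k/2$, are the Bloch operators of the wave, shifted by imaginary constants. They are the operators studied in \cite{WZ3}, where the Bloch number is our $\sigma/k$. The wave is \emph{unstable} if one of them has spectrum with positive real part.

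We have $\cL(0,0)=\cL_*$. Using Lemma \ref{l:inv}, fix $\rho>0$ so that $\cL_*$ has no spectrum in $0<|\lambda|\le\rho$. Below, ``smooth'' means smooth in $\e$ through $\e=0$ and analytic in the frequency variable. In part (ii) of the next theorem, $O(\e^p)$ means $\e^p$ times a smooth function.

\begin{theorem}\label{t:matrix}
For small $(\e,\nu)$ there is a smooth $(N+2)\times(N+2)$ matrix $\cM(\e,\nu)$, real for real $\nu$, whose eigenvalues are, with algebraic multiplicity, the spectrum of $\cL(\e,\nu)$ in $|\lambda|\le\rho$. Setting $\hM(\e,s):=\e^{-2}\cM(\e,\e s)$, we have the following.
\begin{enumerate}
\item[(i)] $\cM$ has property \textup{(D)} in the variable $\nu$.
\item[(ii)] If $M$ is the symbol of a model of order $p$, then, for bounded $s$,
\[
\diag(1,1,\e^\chi I_N)\big(\hM(\e,s)-M(\e,s)\big)=O(\e^p).
\]
\item[(iii)] If $M$ is the matrix \eqref{symbol}, evaluated at the exact amplitude $\alpha$ of Theorem \ref{t:exist}, then
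\[
\cM(\e,\nu)=\e^2M(\e,\nu/\e)+O(|\e|^3+|\nu|^3).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: The matrix.} The Riesz projection $\cP=\frac1{2\pi i}\oint_{|\lambda|=\rho}(\lambda-\cL)^{-1}d\lambda$ commutes with $\cL$, and the restriction of $\cL$ to its range carries exactly the spectrum inside the circle \cite[Theorem III.6.17]{K}. For each $j$, it is smooth near $(\e,\nu)=(0,0)$ as a map $H^j\to H^{m+j}$, and $\cP(0,0)=P$. Hence $P:\ran\cP\to\ran P$ has a smooth inverse $\Psi(\e,\nu)$, and
\begin{equation}\label{inv}
\cL\Psi=\Psi\,(P\cL\Psi),\qquad P\Psi=I .
\end{equation}
Let $\cM$ be the matrix of $P\cL\Psi$ in the coordinates
\[
\iota\zeta:=\e(\zeta_1\phi+\zeta_2\phi')+\e^2\zeta_3
\]
on $\ran P$. This scaling multiplies the upper right $2\times N$ block by $\e$ and divides the lower left $N\times2$ block by $\e$. At $\e=0$, both $\cL$ and $\Psi$ commute with translations, so the unscaled lower left block vanishes. Thus $\cM$ is smooth.

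\emph{Step 2: Divisibility.} Let $\cJ'_\nu$ be the linearization of $\cJ-v\Pi_0u$ about $\bar u$, with $\p_x$ replaced by $k\p_\theta+\nu$. By Lemma \ref{l:flux},
\[
\Pi_0\mean{\cL\psi}=\nu\mean{\cJ'_\nu\psi},
\]
so the last $N$ rows of $\cM$ are divisible by $\nu$. Next, $\cL(\e,0)\bar u'=0$ and $P\bar u'=\e\alpha\phi'$, so $\bar u'=\e\alpha\Psi(\e,0)\phi'$. The second column of $\cM$ therefore vanishes at $\nu=0$. Its last $N$ entries vanish to second order, because $\cJ'_0\bar u'=\p_\theta(\cJ(\bar u)-v\Pi_0\bar u)$ has mean zero. This proves (i). Together with $P\cL_*=0$, it gives $\cM(0,0)=0$.

\emph{Step 3: Identification.} Fix $s\in\RR$ and $\zeta^0\in\RR^{N+2}$, and take $\nu=\e s$. Since $\cM(0,0)=0$, the function
\[
\zeta(\tau):=\exp\big(\tau\e^{-1}\cM(\e,\e s)\big)\zeta^0
\]
is $C^\infty$ in $(\e,\tau)$ through $\e=0$. With $\theta$ as in \eqref{theta}, identity \eqref{inv} says that $e^{sX}(\Psi\iota\zeta(\tau))(\theta)$ solves the linearization of \eqref{two} about $\bar u(\theta)$. In other words,
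\[
U=\bar u(\theta)+\delta\,e^{sX}\big(\Psi\iota\zeta(\tau)\big)(\theta),\qquad \delta^2=0,
\]
is an exact solution of \eqref{two}. Since $P\Psi=I$, its Taylor series in $\e$ has the form \eqref{ansatz}, with
\[
A=\big(\alpha+\delta e^{sX}(\zeta_1+i\zeta_2)\big)e^{i(\kappa X+\Omega T)},\qquad B=\beta+\delta e^{sX}\zeta_3,\qquad T=\e\tau .
\]
By Theorem \ref{t:formal}, these amplitudes satisfy \eqref{full} to all orders. Take the coefficient of $\delta$ at $X=\tau=0$, where $\zeta_T=\hM\zeta^0$. As $\zeta^0$ is arbitrary, we conclude that \emph{the expansion of $\hM(\e,s)$ in powers of $\e$ is the symbol of the linearization of \eqref{full} about the plane wave with the exact parameters $(\alpha,\Omega)$.} Each coefficient of this expansion is a polynomial in $s$, so the identity extends to complex $s$.

Multiply the last $N$ rows by $\e^\chi$, which removes the negative powers of $\e$. Passing to a model of order $p$ then discards terms $O(\e^p)$ and, by Theorem \ref{t:exist}, changes $(\alpha,\Omega)$ by $O(\e^p)$. Taylor's theorem gives (ii).

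If instead we keep the exact $\alpha$, retain only $G_3,J_2,J_3$, and use \eqref{disp}, we find $\hM=M+O(\e)$, with $M$ as in (iii). The smooth function $\cM(\e,\nu)-\e^2M(\e,\nu/\e)$ is thus $O(\e^3)$ along every line $\nu=\e s$. Its Taylor polynomial of degree two must vanish, which gives (iii).
\end{proof}

\begin{remark}\label{r:ghost}
In (iii), one may replace $\alpha$ by $\alpha_0$ everywhere except in the term $2\alpha h\nu$. There the difference contributes $2\e\nu h\,\p_\e\alpha(0)$, which is the correction involving $\p_\e\alpha$ in \cite[Theorem 7.11]{WZ3}. It is absent in the compatible case.
\end{remark}

\begin{remark}
The Lyapunov--Schmidt matrix used in \cite{WZ3} has the same expansion. It represents $Y(\cL-\lambda)P$, where $Y:=P-P\cL Q(Q(\cL-\lambda)Q)^{-1}Q$. Since $Y(\cL-\lambda)Q=0$, this operator equals $Y(\cL-\lambda)\Psi=Y\Psi(P\cL\Psi-\lambda)$. Let $\nu=O(\e)$ and $\lambda=O(\e^2)$. Then $Y\Psi-I=O(\e^2)$. In the coordinates $\zeta$, only its lower left block is larger, of size $O(\e)$. This block multiplies the first two rows of $\cM-\lambda$, which are $O(\e^2)$, while the other rows are $O(\e)$. The matrix in question is therefore $\cM-\lambda+O(\e^3)$.
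\end{remark}

\section{From the reduced matrix to stability}\label{s:stab}
In this section $\e>0$. We call \eqref{pde} \emph{parabolic} if $m$ is even and all eigenvalues of $i^mL_m(0)$ have negative real part. We first dispose of the noncritical spectrum.

\begin{proposition}\label{p:small}
Fix $R,\sigma_0>0$. For $\e$ small and $|\sigma|\le k/2$, any $\lambda\in\spec\cL(\e,i\sigma)$ with $\Re\lambda\ge0$ and $|\lambda|\le R$ has $|\lambda|<\rho$ and $|\sigma|<\sigma_0$. If \eqref{pde} is parabolic, one may take $R=\infty$.
\end{proposition}

\begin{proof}
On $e^{i\eta\theta}$, the operator $\cL(0,i\sigma)$ acts as $S(\eta k_*+\sigma,0)-i\eta\omega_*-iv\sigma$. By Hypothesis \ref{h:lin}, $\cL(0,i\sigma)-\lambda:H^m\to H^0$ is invertible whenever $|\sigma|\le\frac34k_*$, $\Re\lambda\ge0$, and $(\sigma,\lambda)\ne(0,0)$. On compact sets of such $(\sigma,\lambda)$, invertibility persists for small $\e$.

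In the parabolic case, homogeneity gives $|(\lambda-(ik')^mL_m(0))^{-1}|\le C(|\lambda|+|k'|^m)^{-1}$ for real $k'$ and $\Re\lambda\ge0$, $\lambda\neq0$. For large $|\lambda|$, this absorbs the lower-order terms, so $(\cL(0,i\sigma)-\lambda)^{-1}:H^0\to H^m$ is uniformly bounded there. Invertibility again persists.
\end{proof}

\begin{theorem}\label{t:agree}
Let $M$ be the symbol of a model of order $p$, and let $\sigma=\e^{1+\chi}\varsigma$, with $\varsigma$ in a compact real interval.
\begin{enumerate}
\item[(i)] The eigenvalues of $\cM(\e,0)$ are $0$, with multiplicity $N+1$, and $2\e^2\alpha_0^2\Re c+O(\e^3)$.
\item[(ii)] The eigenvalues $\lambda_j$ of $\cM(\e,i\sigma)$ and $\Lambda_j$ of $M(\e,i\sigma/\e)$ can be paired so that, uniformly in $\varsigma$, $\lambda_j=\e^2\Lambda_j+o(\e^2)$.
\item[(iii)] Suppose that $\e^{-2}\lambda_j$ and $\Lambda_j$ are $C^{p+1}$ in $(\e,\varsigma)$ up to $\e=0$, where they agree and are simple for a dense set of $\varsigma$. Then $\lambda_j-\e^2\Lambda_j=O(\e^{p+2})$. If both vanish at $\sigma=0$, the error is $O(\e^{p+1-\chi}|\sigma|)$.
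\end{enumerate}
\end{theorem}

\begin{proof}
By (D), the characteristic polynomial of $\cM(\e,0)$ is $\lambda^{N+1}(\lambda-\cM_{11}(\e,0))$. With Theorem \ref{t:matrix}(iii), this gives (i).

By (D) and Theorem \ref{t:matrix}(ii), the matrices $\hM(\e,i\e^\chi\varsigma)$ and $M(\e,i\e^\chi\varsigma)$ are smooth in $(\e,\varsigma)$ and differ by $O(\e^p)$. Continuity of eigenvalues gives (ii). A simple eigenvalue is a smooth function of the matrix. So, in (iii), the $\e$-derivatives of $\e^{-2}\lambda_j-\Lambda_j$ of order less than $p$ vanish at $\e=0$ for a dense set of $\varsigma$, hence for all $\varsigma$. This difference is therefore $\e^p$ times a $C^1$ function, and both bounds follow.
\end{proof}

For $p=2$, the errors in (iii) are $O(\e^4)$, and $O(\e^3\sigma)$ or $O(\e^2\sigma)$ according as $\chi=0$ or $1$. These are the refined bounds of \cite[Theorems 8.3 and 8.7]{WZ3}. They do require a comparison matrix that includes the first corrections to \eqref{symbol}. Indeed, $\cM(0,i\sigma)$ has the eigenvalue $\tl(k_*+\sigma,0)-i\omega_*-iv\sigma$, whose cubic term is not seen by \eqref{amp}.

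To resolve the $N+1$ neutral eigenvalues near $\sigma=0$, we use the balancing transformation of \cite{JZ,JNRZ}. By (D), the matrix
\begin{equation}\label{balance}
\diag(1,s,I_N)\,\hM(\e,s)\,\diag(1,s,I_N)^{-1}
\end{equation}
is analytic in $s$, and its last $N+1$ rows are divisible by $s$.

\subsection{The $O(2)$-invariant and compatible cases}
Here the symbol \eqref{symbol} is a matrix $M(s)$ independent of $\e$, and $\hM$ is smooth, with $\hM(0,s)=M(s)$. Alternative (b) below is the smoothness and symmetry assumption of \cite[Theorem 8.6]{WZ3}. The $O(2)$ case needs no such assumption.

\begin{theorem}\label{t:compat}
Let \eqref{pde} be compatible. If $M(i\hs)$ has an eigenvalue with positive real part for some real $\hs$, then the wave is unstable for small $\e$. Conversely, suppose that $\Re\spec M(i\hs)\le-\vartheta\hs^2$ for some $\vartheta>0$ and all real $\hs$, and that either
\begin{enumerate}
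\item[(a)] $\cF$ commutes with $x\mapsto-x$, or
\item[(b)] near $(\e,\hs)=(0,0)$, the neutral eigenvalues of $\hM(\e,i\hs)$ are $C^2$ functions of $(\e,\hs)$ whose real parts are even in $\hs$.
\end{enumerate}
Then there is $\vartheta'>0$ such that $\Re\spec\cM(\e,i\sigma)\le-\vartheta'\sigma^2$ for all small $\e$ and $\sigma$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{t:agree}(ii). For the converse, put $\sigma=\e\hs$ and consider first $|\hs|\le c_0$, with $c_0$ small. One eigenvalue of $\hM$ is near $2\alpha_0^2\Re c$, which is negative by \eqref{nondeg} and the assumption at $\hs=0$. In case (b), the real part of each other eigenvalue is $\hs^2$ times a continuous function of $(\e,\hs)$. This function is at most $-\vartheta$ at the origin, hence at most $-\vartheta/2$ nearby.

In case (a), $(\bar u(-\theta),-\omega)$ is a wave with the same $(z,y,k)$ as $(\bar u,\omega)$, so $\bar u$ is even and $\omega=0$. Reflection in $\theta$ then conjugates $\cL(\e,\nu)$ to $\cL(\e,-\nu)$, commutes with $P$, and changes the sign of $\zeta_2$ only. Hence \eqref{balance} is even in $s$. It therefore equals $\diag(1,s^2I_{N+1})K(\e,s)$, with $K$ smooth and $K_{11}(0,0)\ne0$. For $s\ne0$, its eigenvalues are $s^2\gamma$, where
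\[
\det\big(K(\e,s)-\gamma\diag(s^2,I_{N+1})\big)=0 .
\]
At $(\e,s)=(0,0)$, this polynomial in $\gamma$ has degree exactly $N+1$, and its $N+1$ roots continue to nearby $(\e,s)$. The assumption on $M$, used at $\e=0$ and $s=i\hs\to0$, shows that they satisfy $\Re\gamma\ge\vartheta$ at the origin. Thus $\Re\gamma\ge\vartheta/2$ nearby, as required.

It remains to treat $|\sigma|\ge c_0\e$. The matrix $\e^2M(i\sigma/\e)$ is a homogeneous quadratic polynomial in $(\e,\sigma)$, whose eigenvalues have real part at most $-\vartheta\sigma^2$. These real parts are uniformly negative on the compact set where $\e^2+\sigma^2=1$ and $|\sigma|\ge c_0\e\ge0$. By Theorem \ref{t:matrix}(iii) and Remark \ref{r:ghost}, $\cM(\e,i\sigma)$ differs from this matrix by cubic terms. Dividing by $\e^2+\sigma^2$ and using continuity of eigenvalues completes the proof.
\end{proof}

\subsection{The singular case}
We now assume the generic condition that
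\begin{equation}\label{generic}
\tilde f:=f-h\,\Re d/\Re c\quad\text{has distinct nonzero eigenvalues } f_1,\dots,f_N .
\end{equation}
In particular, $\chi=1$. The role of the matrix $\tilde f$ was identified in \cite{WZ3,WZ4}.

\begin{theorem}\label{t:sing}
Assume \eqref{generic}. There is $c_0>0$ such that, for small $\e$ and $|\sigma|\le c_0\e^2$, the eigenvalues of $\cM(\e,i\sigma)$ are
\[
\lambda_{\rm s}=\e^2\gamma_{\rm s}(\e,i\sigma/\e^2),\qquad
\lambda_0=i\e\sigma\,\gamma_0(\e,i\sigma/\e),\qquad
\lambda_j=i\sigma\,\gamma_j(\e,i\sigma/\e^2)\quad(1\le j\le N).
\]
The functions $\gamma$ are smooth near $(0,0)$, with $\gamma_{\rm s}(0,0)=2\alpha_0^2\Re c$ and $\gamma_j(0,0)=f_j$ for $j\ge1$. For any model of order $p$, the eigenvalues of $\e^2M(\e,i\sigma/\e)$ have the same form, with each $\gamma$ changed by $O(\e^p)$.

In particular, the derivatives $D_j$ of $\gamma_j$ in the second variable at $(0,0)$, $0\le j\le N$, are the same for \eqref{pde} and for \eqref{amp}. The wave is unstable for all small $\e$ unless $\Re c<0$, the $f_j$ are real, and $D_0,\dots,D_N\ge0$.
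\end{theorem}

\begin{proof}
By Theorem \ref{t:matrix}(i)--(ii), the matrix \eqref{balance} equals $\diag(1,s,\e^{-1}sI_N)K(\e,s)$, where $K$ is smooth. Replacing $\hM$ by the symbol of a model of order $p$ changes $K$ by $O(\e^p)$. From \eqref{symbol},
\[
K(0,0)=\begin{pmatrix}2\alpha_0^2\Re c&-2\kappa\Re a&\alpha_0\Re d\\ 2\alpha_0^2\Im c&-2\kappa\Im a&\alpha_0\Im d\\ 2\alpha_0h&0&f\end{pmatrix}.
\]
Put $z=s/\e$, and seek eigenvalues of $\hM$ of the forms $\gamma$, $s\gamma$, and $z\gamma$. For $s\neq0$, the respective conditions are that the following matrices be singular:
\begin{gather*}
\diag(1,\e z,zI_N)K(\e,\e z)-\gamma I,\qquad\qquad K(\e,s)-\gamma\diag(s,1,\e I_N),\\
\diag(1,\e,I_N)K(\e,\e z)-\gamma\diag(z,1,I_N).
\end{gather*}
Regard the first and third as functions of $(\e,z)$, and the second as a function of $(\e,s)$. With $\gamma_*:=2\alpha_0^2\Re c$, their determinants at the origin are
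\[
(\gamma_*-\gamma)(-\gamma)^{N+1},\qquad \det K(0,0)-\gamma\,\gamma_*\det\tilde f,\qquad -\gamma\,\gamma_*\det(\tilde f-\gamma).
\]
The first has the simple root $\gamma_*$, the second has one simple root, and the third has the simple roots $f_1,\dots,f_N$. The implicit function theorem yields $\gamma_{\rm s},\gamma_0,\dots,\gamma_N$, and shows that they change by $O(\e^p)$ when $K$ does. For small $\e$ and small $z\ne0$, the resulting $N+2$ eigenvalues are distinct, so there are no others.

If the $f_j$ are real, then by uniqueness each $\gamma$ is real for real arguments. Hence, for $1\le j\le N$,
\[
\Re\lambda_0=-\sigma^2\big(D_0+O(\e+\sigma^2/\e^2)\big),\qquad
\Re\lambda_j=-\e^{-2}\sigma^2\big(D_j+O(\e+\sigma^2/\e^4)\big).
\]
If some $f_j$ is not real, then $\Re\lambda_j=-\sigma\big(\Im f_j+O(\e+|\sigma|/\e^2)\big)$ takes positive values. Together with Theorem \ref{t:agree}(i), this proves the last claim.
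\end{proof}

\begin{remark}
The $D_j$ can be read from the same matrices at $\e=0$. In the third, elimination of $\zeta_1$ shows that $\gamma_j(0,z)$ is an eigenvalue of $f-2\alpha_0^2h\Re d/(\gamma_*-z\gamma_j)$. If $\ell_j,r_j$ are left and right eigenvectors of $\tilde f$ for $f_j$, with $\ell_jr_j=1$, it follows that
\[
D_j=-\frac{f_j\,(\ell_jh)\,((\Re d)\,r_j)}{2\alpha_0^2(\Re c)^2},\qquad 1\le j\le N.
\]
In the second, if $f$ is invertible, elimination of $\zeta_3$ leaves the linearized Ginzburg--Landau equation, with amplitude $\alpha_0$ and with $c$ replaced by $c-df^{-1}h$. Thus $D_0\ge0$ is the classical Eckhaus condition for that equation. Explicit conditions of this kind were obtained in a special case in \cite{WZ3} and in general in \cite{WZ4}.
\end{remark}

\appendix
\section{Formulas for the coefficients}\label{s:coef}
We record the first two steps of the recursion \eqref{rec}. Everything is evaluated at $\mu=0$, and $L_2=0$ if $m=1$. Let $\cQ$, $\cC$, and $\cQ^J$ be the symbols of $D^2\cF(0)$, $D^3\cF(0)$, and $D^2\cJ(0)$. For example,
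\[
D^2\cF(0)\big(e^{ik_1x}y_1,e^{ik_2x}y_2\big)=e^{i(k_1+k_2)x}\cQ(k_1,k_2)(y_1,y_2).
\]
Subscripts denote evaluation at the indicated multiples of $k_*$. From $W_2=-\cL_*^{-1}QR_2$, we obtain
\begin{gather*}
W_2=|A|^2w_0+\big(A_Xw_1e^{i\xi}+A^2w_2e^{2i\xi}+c.c.\big),\\
w_0=-N_0\cQ_{1,-1}(r,\bar r),\qquad w_1=iN_1S_k(k_*,0)r,\qquad w_2=-\tfrac12N_2\cQ_{1,1}(r,r).
\end{gather*}
The nonlinear terms of $G_3=\ell\mean{e^{-i\xi}R_3}$ then give
\[
c=\ell\Big(\cQ_{1,0}(r,w_0)+\cQ_{-1,2}(\bar r,w_2)+\tfrac12\cC_{1,1,-1}(r,r,\bar r)\Big),\qquad dB=\ell\cQ_{1,0}(r,B).
\]

For the symbol $\cH$ of a real symmetric bilinear differential operator, put
\[
\cH^{(0)}:=\cH_{1,-1}(r,\bar r),\qquad \cH^{(1)}:=\cH_{1,-1}(w_1,\bar r)-i(\p_{k_1}\cH)_{1,-1}(r,\bar r).
\]
The mean of $\frac12\cH(U^\sharp,U^\sharp)$ is $\e^2|A|^2\cH^{(0)}+2\e^3\Re(\bar AA_X\cH^{(1)})+O(\e^4)$. Cubic terms and terms containing $\hmu$ have no mean of weight at most $3$. Since $G_2=0$ and $W_2$ does not contain $B$, the sum in \eqref{rec} vanishes for $j=3$. Thus
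\[
\mean{W_3}=-N_0\Big((L_1-v)(B+|A|^2w_0)_X+2\Re\big(\bar AA_X\cQ^{(1)}\big)\Big).
\]
The linear part of $\cJ$ is $\Pi_0(L_1+L_2\p_x+\cdots)$. Setting $\cH:=\cQ^J-\Pi_0L_1N_0\cQ$ and $E:=\Pi_0\big(L_2-L_1N_0(L_1-v)\big)$, we read from the definition of $J_2$ and $J_3$ that
\[
f=\Pi_0(L_1-v)\Pi_0,\qquad h=\cH^{(0)},\qquad e=E\Pi_0,\qquad \bar g=2\big(Ew_0+\cH^{(1)}\big).
\]

\end{document}
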